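\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Leb}{Leb}

\title{\bfseries On the convergence of the FK-Ising exploration path:\\ a short proof by a signed observable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chordal exploration path of critical FK-Ising percolation is known to converge to $\SLE_\kappa(\kappa-6)$ with $\kappa=16/3$. We give a short proof. Smirnov's two-point observable, multiplied by a fresh random sign whenever the exploration starts a new loop, is an exact martingale along the whole path. Its expansion at infinity and It\^o's formula then identify the limit. The proof has three inputs:
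\begin{itemize}
\item[a)] the convergence of that observable \cite{Smi10,CS12};
\item[b)] the precompactness theorem of \cite{KS17};
\item[c)] the crossing estimate of \cite{CDH16}.
\end{itemize}
It needs neither a second observable nor a decomposition of the path into excursions.
\end{abstract}

\section{Introduction}

The random-cluster model on a finite graph gives a set $\omega$ of edges a probability proportional to $(p/(1-p))^{|\omega|}q^{k(\omega)}$, where $k(\omega)$ counts clusters. On $\Z^2$, with $q\in[1,4]$ and $p=\sqrt q/(1+\sqrt q)$, the scaling limit associated with its interfaces is $\SLE_\kappa$, where $\cos(4\pi/\kappa)=-\sqrt q/2$. We consider FK-Ising percolation, so that $q=2$ and, throughout,
\[\kappa=16/3.\]
In this case the conformal covariance of a fermionic observable was established in \cite{Smi10,CS12}. The convergence of the Dobrushin interface to $\SLE_\kappa$ was deduced from it in \cite{CDHKS14}.

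If the whole boundary is wired, there are only loops. Following \cite{She09}, one joins pieces of successive loops into an \emph{exploration path} aimed at a boundary point $c$. The same rule continues a Dobrushin interface after it is cut off from $c$. Precise definitions are in Section~\ref{ss:fk}. We prove the following result, which is Theorem~1.1 of Garban and Wu \cite{GW20}.

\begin{theorem}\label{thm:main}
Let $\Omega\ne\C$ be a simply connected domain, for instance a Jordan domain or $\HH$. Let $a,b,c$ be prime ends in counterclockwise order, with $c\notin\{a,b\}$; the case $a=b$ is allowed. Let $(\Omega^\delta;a^\delta,b^\delta,c^\delta)$ be discrete domains of mesh $\delta$ converging to $(\Omega;a,b,c)$ in the Carath\'eodory sense. That is, there are conformal maps
\[\phi^\delta:(\Omega^\delta;a^\delta,c^\delta)\to(\HH;0,\infty),\qquad \phi:(\Omega;a,c)\to(\HH;0,\infty)\]
such that $(\phi^\delta)^{-1}\to\phi^{-1}$ locally uniformly and $\phi^\delta(b^\delta)\to x:=\phi(b)\ge0$.

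Let $\gamma^\delta$ be the critical FK-Ising exploration path from $a^\delta$ to $c^\delta$, with free boundary condition on $(a^\delta b^\delta)$ and wired boundary condition on $(b^\delta a^\delta)$. Then $\eta^\delta=\phi^\delta(\gamma^\delta)$ converges in law to $\SLE_\kappa(\kappa-6)$ from $0$ to $\infty$ with force point $x$ (read $0^+$ if $a=b$).

The convergence holds for curves modulo reparametrization in the spherical metric. It also holds locally uniformly for the curves parametrized by capacity, and for their driving functions.
\end{theorem}

\begin{remark}
As in \cite{GW20}, the curves are compared after uniformization. If $(\phi^\delta)^{-1}$ converges uniformly in the spherical metric, the convergence of $\gamma^\delta$ itself follows at once; see \cite{Kar18} for much weaker sufficient conditions. Some condition is needed, because Carath\'eodory convergence allows $a^\delta$ to sit at the bottom of a long thin fjord.
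\end{remark}

Two methods of proof are known. Kemppainen and Smirnov \cite{KS19,KS16} construct further observables, with four marked boundary points or an interior target, and solve the corresponding boundary value problems. Benoist and Hongler \cite[Appendix~A]{BH19} and Garban and Wu \cite{GW20} use only the Dobrushin interface and glue its excursions together. This requires the convergence of a harmonic measure process, of a family of stopping times, and of the conditional laws at those times. The recent preprint \cite{OAI26}, on interfaces and whole-plane loops for $1\le q<4$, is again based on a four-point observable.

Our point is that the original two-point observable already sees the whole exploration (Proposition~\ref{prop:mart}), so both sets of difficulties can be avoided. Unlike the gluing method, this is specific to $q=2$. Several ideas are borrowed. The random signs, the description of the limit by two martingales, and the exclusion of a singular drift on the zero set of a Bessel process come from \cite{KS19,KS16}. Section~\ref{s:proof} is a condensed form of that continuum argument. The expansion of the observable at infinity is as in \cite{CDHKS14}.

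Recall that $\SLE_\kappa(\kappa-6)$ is the Loewner chain whose driving function $W$ and force point $V$ satisfy $\theta:=V-W\ge0$ and
\begin{equation}\label{eq:sle}
W_t=\sqrt\kappa\,B_t+\frac23\int_0^t\frac{ds}{\theta_s},\qquad V_t=x+2\int_0^t\frac{ds}{\theta_s},
\end{equation}
where $B$ is a standard Brownian motion. Then $\theta/\sqrt\kappa$ is a Bessel process of dimension $3/2$, so \eqref{eq:sle} determines the law of $(W,V)$. We reach \eqref{eq:sle} in four steps.
\begin{enumerate}
\item When the current loop is cut off from $c$, its observable drops to zero. Restarting with the observable of the next loop, times a fair sign, preserves the martingale property.
\item The first two coefficients at infinity of this martingale give, in any subsequential limit, continuous local martingales $M=\pm\sqrt\theta$ and $N=M(W+V)$.
\item It\^o's formula yields $d\langle M\rangle=4\,dt/(3\theta)$, which identifies $\theta$.
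\item The force point cannot move on the zero set of $\theta$. That set has dimension $1/4$, while $V$ is H\"older continuous with every exponent below $1/2$.
\end{enumerate}
Section~\ref{s:pre} contains the definitions and the three inputs. The steps above are carried out in Sections~\ref{s:obs} and~\ref{s:proof}. Section~\ref{s:cross} checks the standard crossing hypothesis of \cite{KS17}.

\section{Preliminaries}\label{s:pre}

\subsection{Loewner chains and conformal maps}

Let $\eta$ be a simple curve from $0$ to $\infty$ in $\HH$, parametrized by capacity. The conformal maps $g_t:\HH\setminus\eta[0,t]\to\HH$ satisfy $g_t(w)=w+2t/w+O(w^{-2})$ and $\partial_tg_t=2/(g_t-W_t)$, where $W_t=g_t(\eta(t))$. If $\eta[0,t]\subset\{|w|\le r\}$, then
\begin{equation}\label{eq:hull}
t\le r^2/2,\qquad |g_t(w)-w|\le3r,\qquad |W_t|\le4r .
\end{equation}
We use Beurling's estimate in the following form. If $\psi$ maps a domain $U$ conformally onto the unit disc, $\psi(z)=0$, and $E\subset U$ is connected, then
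\begin{equation}\label{eq:beurling}
\diam\psi(E)\le C\big(\diam E/\dist(z,\partial U)\big)^{1/2}.
\end{equation}
See \cite[Chapters 3 and 4]{Law05} for these facts.

\subsection{Convergence of curves}

Consider random simple curves $\gamma$ in simply connected domains, each running between two boundary points and ending at $c$. The family satisfies \emph{Condition C2} if there is $m_0$ with the following property. Let $\tau$ be a stopping time and let $U$ be the domain slit along $\gamma[0,\tau]$. Let $Q\subset U$ be a quad with two opposite sides on $\partial U$, which does not separate $\gamma(\tau)$ from $c$. If its other two sides are at extremal distance at least $m_0$, then the conditional probability that $\gamma$ crosses $Q$ between them after time $\tau$ is at most $1/2$.

\begin{theorem}[{\cite[Theorem 1.5, Corollary 1.7, Proposition 2.6]{KS17}}]\label{thm:KS}
Under Condition C2, the conformal images of the curves in $(\HH;0,\infty)$ are tight in each of the three topologies of Theorem~\ref{thm:main}. Convergence in one of them implies convergence in the others, and the limiting curve is driven by the limiting driving function. That function is almost surely locally $\alpha$-H\"older for every $\alpha<1/2$.
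\end{theorem}

\subsection{The exploration path of FK-Ising percolation}\label{ss:fk}

We use the tile picture of \cite{CS12}. A \emph{rung} is a segment joining a vertex of $\delta\Z^2$ to one of the four nearest dual vertices. The rungs cut the plane into square \emph{tiles}. One diagonal of a tile is a primal edge and the other is its dual edge.

A \emph{Dobrushin domain} $(D;a,b)$ is a bounded simply connected domain whose boundary consists, in counterclockwise order, of a rung $a$, a path of dual edges (the \emph{free arc}, possibly a single vertex), a rung $b$, and a path of primal edges (the \emph{wired arc}). Boundary points are always understood as prime ends. The domain is made of tiles and, along its boundary, half-tiles.

A configuration declares one diagonal of each tile of $D$ \emph{open}. This cuts $D$ into triangles, each with two rungs among its sides. In every triangle, join the midpoints of these two rungs. The result is a collection of disjoint loops and a simple path from $a$ to $b$, the \emph{interface}, which has primal vertices on its left. The critical FK-Ising measure gives a configuration the weight $\sqrt2^{\,\#\text{loops}}$. Switching one diagonal changes the number of loops by one. Hence each diagonal is open with conditional probability at least $1/(1+\sqrt2)$, given the other tiles.

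A fully wired domain becomes a Dobrushin domain when one loop is cut open: remove a boundary half-tile and call its rungs $a$ and $b$. This is included in the case $a=b$ of Theorem~\ref{thm:main}. The fully free case follows by exchanging the two lattices and reflecting.

Let $c=c^\delta$ be a vertex of the wired arc of $(D_0;a_0,b_0)=(\Omega^\delta;a^\delta,b^\delta)$. We define $(D_k;a_k,b_k)$ inductively. Let $\beta_k$ be the primal endpoint of $b_k$, and let $v,f$ be the primal and dual endpoints of $a_k$. Look at the tile or half-tile behind $a_k$; if it is a tile, reveal its open diagonal.
\begin{itemize}
\item \emph{Restart.} Suppose it is a tile with corners $v,f,v',f'$, the edge $vv'$ is open, and $v'$ lies on the part $[\beta_k,c)$ of the wired arc. Then $vv'$ separates the interface from $c$. Remove the whole tile, and set $a_{k+1}=vf'$ and $b_{k+1}=f'v'$.
\item \emph{Ordinary step.} In every other case, remove the triangle behind $a_k$. Let $a_{k+1}$ be its other rung and keep $b_{k+1}=b_k$.
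\end{itemize}
In both cases $D_{k+1}$ is the remaining component adjacent to $c$. We stop when $a_k$ has $c$ as an endpoint.

The \emph{exploration path} $\gamma=\gamma^\delta$ joins the midpoints $\gamma(k)$ of the rungs $a_k$ by straight segments, and ends with the half-rung leading to $c$. It is simple and, except for this last piece, runs on a square grid of mesh $\delta/2$. It follows the current loop as long as this keeps $c$ accessible, and otherwise crosses one open edge to pass to the next loop. This is the path of \cite{KS19,GW20}, with its corners rounded. In Theorem~\ref{thm:main}, the points $a^\delta$ and $b^\delta$ stand for $\gamma(0)$ and $\beta_0$.

Let $\F_k$ record the first $k$ steps. Put $U_k=\Omega^\delta\setminus\gamma[0,k]$, and let $I_k$ be the counterclockwise arc of $\partial U_k$ from $\gamma(k)$ to $\beta_k$.

\begin{lemma}\label{lem:markov}
The following hold until the exploration stops.
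\begin{enumerate}
\item[(i)] $(D_k;a_k,b_k)$ is a Dobrushin domain with $c$ on its wired arc. Given $\F_k$, the configuration in $D_k$ has the FK-Ising law of this domain.
\item[(ii)] Every point of $\partial D_k$ is joined to $\partial U_k$ by a path of diameter at most $\delta$ avoiding $D_k$. The path ends on $I_k$ for points of the free arc, on the complementary arc for points of the wired arc, at $\gamma(k)$ for points of $a_k$, and at $\beta_k$ for points of $b_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
An ordinary step removes a triangle, and possibly a pocket closed off by the open diagonal. No loop enters the pocket from outside, so the weight factorizes. At a restart, the open edge $vv'$ cuts $D_k$ in two and the weight factorizes again. The part adjacent to $c$ is fully wired, and $D_{k+1}$ is this part with the loop through the triangle $vv'f'$ cut open. This proves (i).

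The assertions in (ii) about the rungs are clear. An edge of $\partial D_k$ which is not on $\partial\Omega^\delta$ is the base of a triangle traversed by $\gamma$. It lies on the left of $\gamma$ if it is primal, and on the right if it is dual. An edge of $\partial D_k$ which is on $\partial\Omega^\delta$ belongs either to the initial free arc, which is in $I_k$, or to the initial wired arc beyond $\beta_k$.
\end{proof}

\subsection{Crossing estimates}

\begin{theorem}[{\cite[Theorem 1.1(ii)]{CDH16}}]\label{thm:RSW}
There is $p_0>0$ with the following property. Let $G$ be a finite connected subgraph of $\Z^2$ containing every edge surrounded by one of its cycles. Take two boundary arcs of $G$ whose discrete extremal distance (effective resistance) is at least $1$. Under the critical FK-Ising measure on $G$ with any boundary condition, open edges of $G$ connect these arcs with probability at most $1-p_0$.
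\end{theorem}

By self-duality, the same holds on the dual lattice. The next lemma is a routine consequence and is also the starting point of \cite{GW20}. We prove it in Section~\ref{s:cross}.

\begin{lemma}\label{lem:C2}
The exploration paths satisfy Condition C2.
\end{lemma}

\subsection{The fermionic observable}

Suppose that the interface of $(D;a,b)$ crosses the rungs $e_0=a,e_1,\dots,e_J=b$. Let $\alpha_j$ be the argument of the normal to $e_j$ in the direction of travel, determined by $\alpha_J\in[0,2\pi)$ and $\alpha_{j+1}-\alpha_j=\pm\pi/2$. For $z\in D$, fix a tile containing $z$ and set
\[X_D(z)=\sum_{j:\ e_j\text{ is a side of this tile}}e^{-i\alpha_j/2},\qquad F_D(z)=\E[X_D(z)].\]
This is Smirnov's observable. Let $h_D(z)$ be the harmonic measure of the free arc seen from $z$ in $D$, and write $\partial=\partial/\partial z$.

\begin{theorem}[\cite{Smi10,CS12}]\label{thm:obs}
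There is a constant $\lambda\in\C\setminus\{0\}$ such that, for all $0<r<r'$,
\[\delta^{-1}F_D(z)^2-\lambda\,\partial h_D(z)\longrightarrow0\qquad\text{as }\delta\to0,\]
uniformly over Dobrushin domains of mesh $\delta$ and points $z\in D$ with $r\le\dist(z,\partial D)\le r'$.
\end{theorem}

The references write the limit as the derivative of the conformal map onto a strip, which is a constant multiple of $\partial h_D$. For uniformly bounded domains the statement is \cite[Theorem~4.3]{CS12}. Boundedness can be dropped as follows. By compactness, it suffices to consider domains that converge in the Carath\'eodory sense when centred at $z$. If $a$ and $b$ have distinct limits, the claim is \cite[Theorem~2.2]{Smi10}, which has no boundedness assumption. If they merge, one arc has vanishing harmonic measure and $\partial h_D\to0$. The discrete primitive $\operatorname{Im}\int\delta^{-1}F_D^2\,dz$ is then squeezed, up to normalization, between the primal and dual discrete harmonic measures of that arc \cite[Sections 3 and 4]{CS12}. So it tends to a constant near $z$, and the interior bound \cite[Theorem~3.12]{CS12} gives $\delta^{-1}F_D(z)^2\to0$.

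\section{The signed observable}\label{s:obs}

\subsection{An exact martingale}

Let $\sigma_0=1$. Set $\sigma_{k+1}=\sigma_k$ at an ordinary step, and let $\sigma_{k+1}$ be an independent fair sign at a restart. We include these signs in the filtration $(\F_k)$.

\begin{proposition}\label{prop:mart}
Let $K$ be a stopping time such that the closed tile containing $z$ lies in $D_k$ for all $k\le K$. Then $\sigma_kF_{D_k}(z)$, stopped at $K$, is a martingale.
\end{proposition}

\begin{proof}
Write $X_k=X_{D_k}(z)$. By Lemma~\ref{lem:markov}(i), $\sigma_kF_{D_k}(z)=\E[\sigma_kX_k\mid\F_k]$. Let $k<K$.

If the next step is ordinary, the interface of $D_k$ is one segment followed by the interface of $D_{k+1}$, and the two end at the same rung. Hence $\sigma_{k+1}X_{k+1}=\sigma_kX_k$.

If the next step is a restart, the interface of $D_k$ stays on the side of $vv'$ that does not contain $z$. Hence $X_k=0$, while $\sigma_{k+1}X_{k+1}$ has mean zero given the configuration.

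Therefore $\E[\sigma_{k+1}X_{k+1}\mid\F_k]=\E[\sigma_kX_k\mid\F_k]$.
\end{proof}

\subsection{The discrete force point}

Let $g_t$ and $W_t$ be the Loewner maps and the driving function of $\eta^\delta$, and let $t_k$ be the capacity time of step $k$. Define
\[V_t=g_t(\phi^\delta(\beta_k))\quad\text{for }t_k\le t<t_{k+1},\qquad \theta_t=V_t-W_t>0 .\]
We abbreviate $W_{t_k}$ to $W_k$, and likewise for $V$, $\theta$ and $g$.

Fix $R>x+1$, and let $K$ be the first $k$ such that $\eta^\delta[0,t_k]\not\subset\{|w|\le R\}$. In this section, $o(1)$ is a deterministic quantity which tends to $0$ with $\delta$, uniformly up to step $K$.

By \eqref{eq:beurling}, for small $\delta$, the tiles and triangles removed up to step $K$ are mapped by $\phi^\delta$ into $\{|w|<2R\}$. Thus, for $k\le K$,
\begin{equation}\label{eq:bulk}
\phi^\delta(D_k)\supset\HH\cap\{|w|>2R\},\qquad |W_k|,\,|V_k|\le8R .
\end{equation}
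Now apply \eqref{eq:beurling} to $U_k$, with base point $(\phi^\delta)^{-1}(10iR)$. It shows that $g_k\circ\phi^\delta$ maps every path in $U_k$ of diameter at most $\delta$ starting at $\gamma(k)$ to a set of diameter $o(1)$. Taking for this path the next segment of $\gamma$ and using \eqref{eq:hull}, we get
\begin{equation}\label{eq:step}
t_{k+1}-t_k=o(1),\qquad \osc_{[t_k,t_{k+1}]}W=o(1).
\end{equation}
If step $k$ was a restart, we can also take the segment from $\gamma(k)$ to $\beta_k$, and we get
\begin{equation}\label{eq:restart}
\theta_k=o(1).
\end{equation}

\begin{lemma}\label{lem:V}
For $s\le t\le t_K$,
\begin{equation}\label{eq:V}
\int_s^t\frac{2\,dr}{\theta_r}\le V_t-V_s\le\osc_{[s,t]}W+3\sqrt{t-s}+o(1).
\end{equation}
The first inequality is an equality if there is no restart in $(s,t]$.
\end{lemma}

\begin{proof}
Between restarts, $dV=2\,dt/\theta$ by Loewner's equation. At a restart, $V$ can only jump upwards. This gives the lower bound and the case of equality.

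Let $\rho=\sqrt{t-s}+\eps$, where $\eps=o(1)$ is the bound in \eqref{eq:restart}. Let $s'$ be the last time in $[s,t]$ at which $\theta\le\rho$, with $s'=s$ if there is none. There is no restart in $(s',t]$, so $V_t-V_{s'}\le2(t-s)/\rho$. If $s'>s$, then $V_{s'}-V_s\le W_{s'}+\rho-W_s$. Adding these bounds proves the lemma.
\end{proof}

\subsection{Expansion at infinity}

\begin{lemma}\label{lem:harm}
Fix $y\ge100R$. Put $w=iy$ and $z=(\phi^\delta)^{-1}(w)$. For $k\le K$,
\[\frac{2\pi i\,\partial h_{D_k}(z)}{(\phi^\delta)'(z)}=\frac{\theta_k\,g_k'(w)}{(g_k(w)-W_k)(g_k(w)-V_k)}+o(1).\]
\end{lemma}

\begin{proof}
The harmonic measure of $I_k$ in $U_k$ is
\[\tilde h=\frac1\pi\arg\frac{g_k\circ\phi^\delta-V_k}{g_k\circ\phi^\delta-W_k},\]
and for $\tilde h$ the formula holds without error. It suffices to show that $\tilde h-h_{D_k}=o(1)$ in a fixed neighbourhood of $z$, since both functions are harmonic there.

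Map $U_k$ onto the unit disc, sending $z$ to $0$. By Lemma~\ref{lem:markov}(ii) and \eqref{eq:beurling}, the free arc of $D_k$ is then within $\eps=o(1)$ of $I_k$. Likewise the wired arc is within $\eps$ of the complementary arc, and the two rungs are within $\eps$ of the endpoints of $I_k$. Hence $\tilde h-h_{D_k}=O(\sqrt\eps)$ on $\partial D_k$, except within distance $2\sqrt\eps$ of these two endpoints. Brownian motion started near $0$ reaches the exceptional set before leaving the disc with probability $O(\sqrt\eps)$.
\end{proof}

\begin{proposition}\label{prop:MN}
Fix $R>x+1$ and $\eps>0$. For all small $\delta$, there are real martingales $(M_k)$ and $(N_k)$, stopped at $K$, whose increments are at most $\eps$ in absolute value and which satisfy
\[|M_k^2-\theta_k|\le\eps,\qquad |N_k-M_k(W_k+V_k)|\le\eps\qquad(k\le K).\]
\end{proposition}

\begin{proof}
Take $y,w,z$ as in Lemma~\ref{lem:harm}, and fix a square root in
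\[Z_k=\Big(\frac{2\pi i}{\lambda\,\delta\,(\phi^\delta)'(z)}\Big)^{1/2}\sigma_kF_{D_k}(z).\]
By \eqref{eq:bulk} and Proposition~\ref{prop:mart}, $Z$ is a martingale up to step $K$. By Theorem~\ref{thm:obs}, $Z_k^2$ equals the right-hand side in Lemma~\ref{lem:harm}. Since $g_k(w)=w+O(y^{-1})$ and $g_k'(w)=1+O(y^{-2})$, there are signs $s_k=\pm1$ such that
\[iy\,Z_k=s_k\sqrt{\theta_k}\,\Big(1+\frac{W_k+V_k}{2iy}+O(y^{-2})\Big)+o(1).\]
The constants in $O(\cdot)$ depend only on $R$. Define the martingales
\begin{align*}
M_k&=\operatorname{Re}(iyZ_k)=s_k\sqrt{\theta_k}+O(y^{-2})+o(1),\\
N_k&=-2y\operatorname{Im}(iyZ_k)=s_k\sqrt{\theta_k}\,(W_k+V_k)+O(y^{-1})+o(1).
\end{align*}
Taking $y$ large and then $\delta$ small makes the errors as small as we like.

It remains to bound the increments. Those of $W$ and $V$ are $o(1)$, by \eqref{eq:step} and \eqref{eq:V}. So $|M_{k+1}|\le|M_k|+\eps'$, with $\eps'$ as small as we like. Suppose, by symmetry, that $M_k\ge0$. Then $M_{k+1}-M_k$ is at most $\eps'$ and has conditional mean zero. Each possible outcome of the step, including the new sign, has conditional probability at least $1/(2+2\sqrt2)>1/5$. Therefore $M_{k+1}-M_k\ge-4\eps'$. The bound on the increments of $N$ follows from those for $M$, $W$ and $V$.
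\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\subsection{Subsequential limits}

Let $\delta_n\to0$. By Lemma~\ref{lem:C2} and Theorem~\ref{thm:KS}, we may pass to a subsequence along which the curves and their driving functions $W^n$ converge in law. It suffices to show that the limit $W$ satisfies \eqref{eq:sle}.

Choose $R_n\to\infty$ and $\eps_n\to0$ so slowly that, for large $n$, Proposition~\ref{prop:MN} applies with these values and the errors in \eqref{eq:step}--\eqref{eq:V} are at most $\eps_n$. The curves are tight in the capacity parametrization, so $t_K\to\infty$ in probability. We may therefore stop all processes at $t_K$. Let $M^n_t$ and $N^n_t$ be the values of the two martingales at the stopping time $K\wedge\min\{k:t_k>t\}$. These are martingales in $t$, with jumps at most $\eps_n$.

By \eqref{eq:V}, the force points $V^n$ are tight with continuous limits. The same then holds for $|M^n|$, which is close to $\sqrt{V^n-W^n}$. It also holds for $M^n$, because $M^n$ can change sign only where $|M^n|\le\eps_n$, and hence for $N^n$. Along a further subsequence,
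\[(W^n,V^n,M^n,N^n)\longrightarrow(W,V,M,N)\]
in law, locally uniformly. With $\theta=V-W$, the continuous limit has the following properties.
\begin{enumerate}
\item[(a)] $M$ and $N$ are local martingales in the filtration generated by the four processes, and
\[M^2=\theta,\qquad N=M(W+V).\]
\item[(b)] The process $L_t=V_t-x-2\int_0^tds/\theta_s$ is finite and nondecreasing, starts at $0$, and is constant on every interval on which $\theta>0$.
\item[(c)] $W$ and $V$ are locally $\alpha$-H\"older for every $\alpha<1/2$.
\end{enumerate}
Property (a) holds because a limit in law of martingales with uniformly bounded jumps is a local martingale \cite[Section IX.1]{JS03}. For (b), use Skorokhod's representation and apply Fatou's lemma to the lower bound in \eqref{eq:V}. If $\theta>0$ on $[s,t]$, then for large $n$ there is no restart in $[s,t]$, by \eqref{eq:restart}, and the equality in \eqref{eq:V} passes to the limit. Property (c) follows from Theorem~\ref{thm:KS} and the upper bound in \eqref{eq:V}.

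\subsection{Identification of the Bessel process}

By (a), $N=2MV-M^3$. Since $V$ is continuous and nondecreasing, It\^o's formula gives
\[dN=(2V-3M^2)\,dM+M\,\big(2\,dV-3\,d\langle M\rangle\big).\]
The finite variation part must vanish. On $\{\theta>0\}$ we therefore have $d\langle M\rangle=\frac23\,dV=4\,dt/(3\theta)$, by (b). The set $\{\theta=0\}=\{M=0\}$ is null for $d\langle M\rangle$, by the occupation times formula. It is also null for $dt$, since $1/\theta$ is locally integrable by (b). Thus, on all of $[0,\infty)$,
\begin{equation}\label{eq:bracket}
d\langle M\rangle_t=\frac{4\,dt}{3\theta_t},\qquad dt=\tfrac34M_t^2\,d\langle M\rangle_t .
\end{equation}
In particular, $2\int_0^tM\,dM$ has bracket $16t/3=\kappa t$. By L\'evy's theorem it equals $-\sqrt\kappa B_t$ for a standard Brownian motion $B$. Applying It\^o's formula to $\theta=M^2$, we obtain
\begin{equation}\label{eq:theta}
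\theta_t=x-\sqrt\kappa\,B_t+\frac43\int_0^t\frac{ds}{\theta_s}.
\end{equation}

\subsection{The force point has no singular drift}

We show that $L\equiv0$. Fix $T>0$ and $\alpha\in(2/5,1/2)$. In this subsection, $C$ denotes finite random constants.

The local time $\ell_T^r$ of $M$ is continuous in the level $r$ \cite[Chapter VI]{RY99}. By \eqref{eq:bracket}, for $\eps\le1$,
\[\Leb\{t\le T:\theta_t\le\eps\}=\frac34\int_{-\sqrt\eps}^{\sqrt\eps}r^2\,\ell_T^r\,dr\le C\eps^{3/2}.\]
Divide $[0,T]$ into intervals of a small length $h$. If one of them contains a zero of $\theta$, then $\theta\le Ch^\alpha$ throughout it, by (c). So there are at most $Ch^{3\alpha/2-1}$ such intervals. On each of them $L$ increases by no more than $V$ does, hence by at most $Ch^\alpha$. On the other intervals $L$ is constant. Therefore
\[L_T\le Ch^{5\alpha/2-1}\longrightarrow0\qquad\text{as }h\to0 .\]

We conclude that $V_t=x+2\int_0^tds/\theta_s$. Subtracting \eqref{eq:theta} gives the equation for $W$ in \eqref{eq:sle}. Every subsequential limit is thus $\SLE_\kappa(\kappa-6)$, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:KS}. \qed

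\section{Verification of the crossing condition}\label{s:cross}

We prove Lemma~\ref{lem:C2}. The argument is the one used for Dobrushin interfaces in \cite{CDHKS14}, and Step~3 checks that restarts do not affect it. Steps 1 and 2 spell out the usual passage from continuous quads to lattice quads. Here $C$ denotes absolute constants.

Let $\tau,U,Q$ be as in Condition C2, with large extremal distance $m$. Condition on $\F_k$, where $k=\lceil\tau\rceil$. We may assume that some possible continuation $\gamma'$ of $\gamma[0,\tau]$ crosses $Q$.

Let $u$ be the real part of the conformal map from $Q$ onto $(0,m)\times(0,1)$. Orient it so that the level lines of $u$ separate the end $\{u=m\}$ from $\gamma(\tau)$ and $c$, and extend $u$ to $U$ by the constants $0$ and $m$. The points $\gamma(\tau)$ and $c$ divide $\partial U$ into a left arc and a right arc. The two boundary sides of $Q$ lie on the same one of these arcs, and $u$ vanishes along the other.

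\medskip\noindent
\emph{Step 1: $u$ oscillates by at most $C$ on every connected subset of $U$ of diameter at most $3\delta$.}

The level lines $\{u=s\}$, for $s$ in an interval $J$, have extremal length $1/|J|$. Suppose that they all have diameter at least a constant times $\rho$, and all meet a given set of diameter at most $\rho$. Testing with the Euclidean metric on a disc of radius $2\rho$ shows that $|J|$ is bounded. So it suffices to prove that every level line has diameter at least $\delta/C$.

For $p\in\gamma'$, let $\rho(p)$ be the minimum of $\delta$ and the lengths of the two parts of $\gamma'$ before and after $p$. Since $\gamma$ is a simple lattice path, $\dist(p,\partial U)\ge\rho(p)/C$ and $|\gamma(\tau)-c|\ge\rho(p)/C$. Now fix $p\in\gamma'$ with $u(p)=m$. Every level line reaches $\partial U$ and meets $\gamma'$ both before and after $p$. It therefore has diameter at least $\rho(p)/C$. If $\rho(p)<\delta$, all the level lines meet a piece of $\gamma'$ of length $\rho(p)$, and the previous paragraph bounds $m$. Hence $\rho(p)=\delta$ for large $m$, as required.

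\medskip\noindent
\emph{Step 2: long open paths are unlikely.}

Let $\Gamma$ be the graph of primal edges that lie, with their endpoints, in the open set $D_k$. We claim that, for large $m$, an open path of $\Gamma$ joins $\{u\le m/3\}$ to $\{u\ge2m/3\}$ with probability at most $1/2$. The same proof applies to the corresponding graph $\Gamma^*$ of dual edges.

Consider a block $Q'=\{s<u<s+\ell\}$ in the middle third of $Q$, where $\ell$ is a large constant. Let $G$ be a component of the graph formed by the edges of $\Gamma$ contained in $Q'$. Since $D_k$ and $Q'$ are simply connected, $G$ contains every edge surrounded by one of its cycles.

An edge that leaves a vertex of $G$ and is not in $G$ must meet $\partial Q'$ or $\partial D_k$. Follow it to the first such point. If necessary, continue along the path of Lemma~\ref{lem:markov}(ii), and then back along $\gamma$ to $\gamma(\tau)$. In this way we reach $\partial Q'$ by a path of diameter at most $3\delta$ which crosses no edge of $\Gamma$ contained in $Q'$. These short paths attach the boundary of $G$ to the four sides of $Q'$. Planarity and Step~1 now have two consequences.
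\begin{itemize}
\item At most one component $G$ is attached to both ends of $Q'$, since two such components would shield each other from one of the long sides.
\item The vertices of this component attached to the two ends lie in two boundary arcs, on which $u\le s+C$ and $u\ge s+\ell-C$ respectively.
\end{itemize}
Any open path of $\Gamma$ traversing the block connects these two arcs in $G$.

The function $u$ is harmonic in the $\delta/4$-neighbourhood of each edge of $G$. By the mean value property, its squared increment along the edge is at most $C\int|\nabla u|^2$ over that neighbourhood. So the discrete Dirichlet energy of $u$ on $G$ is at most $C\ell$. The resistance between the two arcs is then at least $(\ell-2C)^2/(C\ell)$, which exceeds $1$ for a suitable $\ell$. By Theorem~\ref{thm:RSW}, the block is traversed with probability at most $1-p_0$, whatever the configuration outside $G$. The middle third contains $\lfloor m/(3\ell)\rfloor$ disjoint blocks, which proves the claim.

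\medskip\noindent
\emph{Step 3: a crossing by $\gamma$ produces such a path.}

Suppose that $Q$ is attached to the right arc. The primal endpoints of the successive rungs $a_j$, $j\ge k$, form an open path, since they do not move at a restart. By construction this path avoids $[\beta_k,c)$. It can therefore meet $\partial D_k$ only next to the left arc, where $u\le C$ by Lemma~\ref{lem:markov}(ii) and Step~1. So if $\gamma$ crosses $Q$, an open path of $\Gamma$ traverses the middle third.

Suppose that $Q$ is attached to the left arc. Restarts occur only next to the right arc, where $u\le C$. Between restarts, the dual endpoints of the rungs $a_j$ form an open dual path. It can meet $\partial D_k$ only on the free arc, where again $u\le C$. So if $\gamma$ crosses $Q$, an open path of $\Gamma^*$ traverses the middle third.

In both cases, Step~2 bounds the crossing probability by $1/2$. \qed

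\begin{thebibliography}{CDHKS14}

\bibitem[BH19]{BH19} S. Benoist and C. Hongler. The scaling limit of critical Ising interfaces is $\mathrm{CLE}_3$. \emph{Ann. Probab.} 47 (2019), 2049--2086.

\bibitem[CDH16]{CDH16} D. Chelkak, H. Duminil-Copin and C. Hongler. Crossing probabilities in topological rectangles for the critical planar FK-Ising model. \emph{Electron. J. Probab.} 21 (2016), no.~5.

\bibitem[CDHKS14]{CDHKS14} D. Chelkak, H. Duminil-Copin, C. Hongler, A. Kemppainen and S. Smirnov. Convergence of Ising interfaces to Schramm's SLE curves. \emph{C. R. Math. Acad. Sci. Paris} 352 (2014), 157--161.

\bibitem[CS12]{CS12} D. Chelkak and S. Smirnov. Universality in the 2D Ising model and conformal invariance of fermionic observables. \emph{Invent. Math.} 189 (2012), 515--580.

\bibitem[GW20]{GW20} C. Garban and H. Wu. On the convergence of FK-Ising percolation to $\SLE(16/3,16/3-6)$. \emph{J. Theoret. Probab.} 33 (2020), 828--865. arXiv:1802.03939.

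\bibitem[JS03]{JS03} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem[Kar18]{Kar18} A. Karrila. Limits of conformal images and conformal images of limits for planar random curves. arXiv:1810.05608.

\bibitem[KS16]{KS16} A. Kemppainen and S. Smirnov. Conformal invariance in random cluster models. II. Full scaling limit as a branching SLE. arXiv:1609.08527.

\bibitem[KS17]{KS17} A. Kemppainen and S. Smirnov. Random curves, scaling limits and Loewner evolutions. \emph{Ann. Probab.} 45 (2017), 698--779.

\bibitem[KS19]{KS19} A. Kemppainen and S. Smirnov. Conformal invariance of boundary touching loops of FK Ising model. \emph{Comm. Math. Phys.} 369 (2019), 49--98.

\bibitem[Law05]{Law05} G. F. Lawler. \emph{Conformally Invariant Processes in the Plane}. American Mathematical Society, 2005.

\bibitem[OAI26]{OAI26} OpenAI. Square-lattice FK interfaces and nested loops for $1\le q<4$. Preprint, September 2026, \texttt{github.com/openai/math}.

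\bibitem[RY99]{RY99} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem[She09]{She09} S. Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147 (2009), 79--129.

\bibitem[Smi10]{Smi10} S. Smirnov. Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model. \emph{Ann. of Math.} 172 (2010), 1435--1467.

\end{thebibliography}
\end{document}
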